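\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\der}{\operatorname{Der}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\adic}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\widehat A}
\newcommand{\hR}{\widehat R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Algebraization of a family of subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

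\begin{abstract}
An affine formal scheme of finite type over a G-ring, with finitely many closed subschemes, is algebraizable if and only if it is algebraic \'etale locally away from the special fiber. No smoothness is assumed, and the ideal of definition is arbitrary. This covers monomial divisors and, over a complete base, isolated singularities. Over an arbitrary Noetherian ring we algebraize simple normal crossing families of any codimension, and we show that the local criterion can fail.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsubsection*{Motivation}

Let $A$ be a Noetherian ring and $\adic\subseteq A$ an ideal. Elkik~\cite[Theorem~7]{Elk} proved that, for principal $\adic$, every rig-smooth $\hA$-algebra is the completion of a finitely generated $A$-algebra. The restriction on $\adic$ was removed for G-rings in~\cite[Tag~0GAT]{Stacks}, and for all Noetherian rings by Gabber and Zavyalov~\cite[Theorem~1.2]{GZ}.

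For embedded desingularization one wants to algebraize closed subschemes together with the ambient space. Temkin~\cite[\S1.1]{Tem} expected this to be possible for certain rig-monomial divisors. Trushin~\cite[Theorem~49]{Tru} proved it for one rig-smooth subscheme and a principal ideal $\adic$.

For singular algebras, or for several subschemes, some condition is unavoidable: as Whitney~\cite{Whi} observed, singularities can have transcendental moduli. A geometrically reduced affinoid can still be algebraized in one of its variables~\cite{GZ}, which settles the case of such curves. It is natural to ask exactly which algebras and subschemes are algebraizable. An obvious necessary condition is that they be given by algebraic equations in suitable local coordinates. We show that over a G-ring there is no other obstruction.

\subsubsection*{The method, results, and relation to earlier work}

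The main result is Theorem~\ref{theorem:main}. In all of the following statements, the ideal $\adic$ and the characteristic are arbitrary unless specified.
\begin{itemize}
\item Theorem~\ref{theorem:snc} algebraizes every rig-snc family of subschemes, of any codimensions, over any Noetherian ring. Its case of one subscheme and principal $\adic$ is~\cite[Theorem~49]{Tru}.
\item Theorem~\ref{theorem:main} states that, over a G-ring, an algebra with finitely many ideals is algebraizable if and only if it is algebraic at every point outside $V(\adic)$.
\item Corollary~\ref{cor:monomial} algebraizes rig-monomial ideals over a G-ring. In particular, it confirms Temkin's expectation, also for divisors with self-intersections.
\item Corollary~\ref{cor:isolated} algebraizes isolated singularities over a complete G-ring.
\item Corollary~\ref{cor:affinoid} states that, over a complete discrete valuation ring, algebraizability depends only on the completed local rings of the generic fiber.
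\item Theorem~\ref{theorem:counter} shows that the G-ring hypothesis cannot be dropped from Theorem~\ref{theorem:main}, even for a divisor that is locally twice a smooth one.
\end{itemize}
We do not consider non-Noetherian bases. Over rings that are not G-rings, we leave open the case of a reduced normal crossings divisor with self-intersections.

Several tools are borrowed. Theorem~\ref{theorem:snc} takes the theorem of Gabber and Zavyalov as an input. Parametrizing formal data by Popescu's theorem is standard. Proposition~\ref{prop:orbit} is a Newton iteration in the tradition of~\cite{Tou,Elk}, applied to a formal version of Gromov's sprays~\cite{Gro}. Our flows are logarithmic Hasse--Schmidt derivations. Their localization was studied by Narv\'aez-Macarro~\cite{Nar} in finite length, and Miyamoto~\cite{Miy} proved coherence of the sheaf of integrable derivations over an algebraically closed field. We need \'etale descent for them over a G-ring, and we obtain it with Witt vectors, as van der Kallen~\cite{vdK} did in $K$-theory. The ring in Theorem~\ref{theorem:counter} is built by the method of Lech and Heitmann~\cite{Lech,Hei}.

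\subsubsection*{General plan of the proof of Theorem~\ref{theorem:main}}

We regard the data as ideals $J_i$ in the completion $\hR$ of a polynomial ring $R$. By Popescu's theorem, they are the images of ideals $K_i$ of a smooth $R$-algebra $P$ under a homomorphism $\sigma\colon P\to\hR$. Approximating $\sigma$ by an algebraic $\sigma'$ gives algebraic ideals. The problem is to show that these differ from the $J_i$ by an automorphism of $\hR$.

\paragraph{Step 1} Local algebraicity provides, \'etale locally on $\spec P$, many formal flows that preserve the $K_i$. We show that their tangent vectors are combinations of tangent vectors of global flows. In positive and mixed characteristic a derivation need not be integrable, and this step is the core of the paper.

\paragraph{Step 2} Outside $V(\adic)$, the global flows and the translations of $\hR$ together move $\sigma$ in all directions. Hence every $\sigma'$ close to $\sigma$ is obtained from $\sigma$ by a flow and a translation. The flow does not change the ideals, so the translation is the required automorphism.

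\subsubsection*{Structure of the paper}

Section~1 fixes notation and quotes three known theorems. Section~2 defines local algebraicity. Step~1 is carried out in Section~3, and the approximation statement behind Step~2 is proved in Section~4. Section~5 contains the algebraization theorems, and Section~6 the counterexamples.

\section{Conventions}

Rings are commutative, $A$ is Noetherian, and $\adic\subseteq A$ is any ideal. Smooth and \'etale algebras are finitely presented. The residue field of a prime $\fp$ is $\kappa(\fp)$. Unless another ideal is named, $\widehat C$ and $C^h$ are the completion and the henselization along $\adic C$. The completion of $A[x]$ is $\hA\{x\}$.

A \emph{family} $(B;I_1,\ldots,I_m)$, $m\geqslant0$, consists of a quotient $B$ of some $\hA\{x\}$ and ideals $I_i\subseteq B$. It is \emph{algebraizable} if there are a finitely generated $A$-algebra $D$ and an $A$-isomorphism $B\cong\widehat D$ under which every $I_i$ is generated by elements of $D$. A \emph{presentation} is a surjection $\hA\{x\}\to B$. We write $J_0$ for its kernel and $J_i$ for the preimage of $I_i$.

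Put $R=A[x]$, $x=(x_1,\ldots,x_n)$. We allow $\hR$ and $R^h$ to be taken along any ideal $\fc\subseteq R$, the default being $\fc=\adic R$. The substitution $x\mapsto x+z$ extends to the Taylor homomorphism $\tau\colon\hR\to\hR[[z]]$. Its linear terms $\partial_1,\ldots,\partial_n$ extend to \'etale $\hR$-algebras, to localizations and to completions. For $u\in\fc^2\hR^n$, setting $z=u$ gives an endomorphism $\tau_u$ of $\hR$. It is an automorphism, because it induces the identity on the associated graded ring. It maps every ideal containing $u_1,\ldots,u_n$ onto itself. Here and below we use that an automorphism of a Noetherian ring that maps an ideal into itself maps it onto itself.

Elements $y_1,\ldots,y_d$ are \emph{independent} at $\fp$ if the vectors $dy_j=(\partial_ly_j)_l$ are linearly independent over $\kappa(\fp)$. The module $\Omega^s_{B/A}$ of separated differentials is the cokernel of $d\colon J_0/J_0^2\to B^n$. The algebra $B$ is \emph{rig-smooth} if $J_0\hR_\fp$ is generated by independent elements for every prime $\fp\supseteq J_0$ outside $V(\adic)$. This is the Jacobian form of the notion used in~\cite{Elk,Tru,GZ}, and it does not depend on the presentation.

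If $\widehat D$ is rig-smooth, then $D$ becomes smooth outside $V(\adic)$ after inverting an element of $1+\adic D$. In the same way, an ideal of $D$ that is invertible in $\widehat D$ becomes invertible~\cite[Lemmas~47 and~50]{Tru}. So these properties pass to a suitable algebraization, and we do not repeat them in the statements.

We use the following theorems.
\begin{itemize}
\item[(E)] Let $(\Lambda,\fb)$ be a Noetherian henselian pair and $C$ a finitely generated $\Lambda$-algebra that is smooth outside $V(\fb)$. Every $\Lambda$-homomorphism $C\to\widehat\Lambda$ is congruent, modulo any given power of $\fb$, to one with values in $\Lambda$~\cite[Theorem~2~bis]{Elk}.
\item[(P)] Let $\Lambda$ be a G-ring, completed and henselized along any ideal. Then $\widehat\Lambda$ is a filtered colimit of smooth $\Lambda$-algebras. Solutions in $\widehat\Lambda$ of a polynomial system over $\Lambda$ can be approximated to any order by solutions in $\Lambda^h$. Algebras essentially of finite type over $\Lambda$ are G-rings~\cite[Tags~0AH2, 07GC, 0AH5, 07PV]{Stacks}.
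\item[(GZ)] Every rig-smooth algebra is the completion of a finitely generated $A$-algebra that is smooth outside $V(\adic)$~\cite[Theorem~1.2]{GZ}.
\end{itemize}

\section{Scheme-theoretic preliminaries}

\subsection{Extended ideals}

An ideal of $\hR$ is \emph{extended} if it is generated by elements of $R^h$. Since $R^h\to\hR$ is faithfully flat, sums, finite intersections and colons of extended ideals are extended.

Suppose that an $A$-automorphism of $\hA\{x\}$ makes $J_0,\ldots,J_m$ extended. Their generators then come from an \'etale $R$-algebra with the same completion as $R$, so the family is algebraizable.

\begin{lemma}\label{lemma:extended}
An ideal $J\subseteq\hR$ that coincides outside $V(\fc)$ with an extended ideal $J'$ is extended.
\end{lemma}
\begin{proof}
Choose $e$ with $\fc^eJ'\subseteq J$ and $\fc^eJ\subseteq J'$. Write $(J':\fc^e)=H\hR$ with $H\subseteq R^h$. Then $\fc^{2e}H\hR\subseteq J\subseteq H\hR$. Since $H\hR/\fc^{2e}H\hR=H/\fc^{2e}H$, the ideal $J$ is generated by $J\cap H$.
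\end{proof}

\begin{lemma}\label{lemma:surj}
Let $C$ and $C'$ be finitely generated $A$-algebras. An $A$-homomorphism $\rho\colon C^h\to C'^h$ that is surjective modulo $\adic$ is surjective.
\end{lemma}
\begin{proof}
The ring $C'^h$ is a filtered colimit of \'etale $C'$-algebras $C''$ with $C''/\adic C''=C'/\adic C'$, and we may assume that $\rho|_C$ factors through each of them. Generators $y=(y_j)$ of $C''$ over $A$ then satisfy $y=\rho(c)+p(y)$, where $c_j\in C$ and the polynomials $p_j$ have coefficients in $\adic$. The system $Y=c+p(Y)$ has the identity Jacobian matrix modulo $\adic$, so it has a solution in $C^h$. Its image in $C'^h$ is the unique solution of $Y=\rho(c)+p(Y)$, namely $y$.
\end{proof}

\subsection{Local algebraicity}

A \emph{chart} for ideals $J_0,\ldots,J_m\subseteq\hR$ is an $A$-homomorphism $\phi\colon Y\to V$ from a smooth $A$-algebra to an \'etale $\hR$-algebra such that
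\begin{enumerate}
\item $J_iV=\phi(L_i)V$ for some ideals $L_i\subseteq Y$;
\item the derivations $\partial_l\circ\phi$ generate $\der_A(Y,V)$.
\end{enumerate}
For $Y=A[y]$, this says that the $J_i$ are generated by polynomials over $A$ in independent functions. The ideals are \emph{algebraic at} $\fp$ if $\fp$ lies in the image of $\spec V$ for some chart. A family is algebraic at a prime of $B$ if this holds in some presentation. The condition is open. It always holds where $B$ is rig-smooth and $m=0$.

\begin{lemma}\label{lemma:presentation}
Let a family be algebraic at all points of an open set $U\subseteq\spec B$. Then, in some presentation, the $J_i$ are algebraic at all points of $U$ and at all primes not containing $J_0$.
\end{lemma}
\begin{proof}
Outside $V(J_0)$ take $Y=A$. Now enlarge a presentation to $\hA\{x,x'\}\to B$, and choose $f_l\in\hA\{x\}$ with the same image as $x'_l$. The new ideals are $(J_i,x'-f)$. A chart $Y\to V$ gives the chart
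$$
Y[y']\to V\otimes_{\hA\{x\}}\hA\{x,x'\},\qquad y'\mapsto x'-f,
$$
which covers the same points of $\spec B$. Since $U$ is quasi-compact, a common enlargement of finitely many presentations suffices.
\end{proof}

\begin{lemma}\label{lemma:formal_chart}
Let $A$ be quasi-excellent, and let $(\cO,\fm)$ be the completion of $\hR_\fp$. If an $A$-homomorphism $\phi\colon Y\to\cO$, with $Y$ smooth, satisfies conditions 1 and 2 with $\cO$ in place of $V$, then the $J_i$ are algebraic at $\fp$.
\end{lemma}
\begin{proof}
By a theorem of Gabber, a Noetherian ring complete along an ideal with quasi-excellent quotient is quasi-excellent~\cite{KS}. So $\hR_\fp$ is a G-ring. A homomorphism satisfying condition~1, together with matrices witnessing the equalities of ideals, is a solution of a polynomial system over $\hR$. By~(P), there is a solution $\phi'\equiv\phi\pmod{\fm^2}$ in an \'etale neighborhood $V$ of $\fp$. We have $\partial_l\phi'\equiv\partial_l\phi\pmod\fm$. Since $\Omega_{Y/A}$ is projective, condition~2 holds after shrinking $V$.
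\end{proof}

\section{Lifting of derivations}

\subsection{Flows and localization}

Fix a finitely generated $A$-algebra $P$ with a finite, possibly empty, list of ideals $K_i$. Let $C$ be a localization of an \'etale $P$-algebra. A \emph{flow} on $C$ is an $A$-homomorphism $\Theta\colon C\to C[[s]]$ such that
$$
\Theta\equiv\mathrm{id}\pmod s\quad\mbox{ and }\quad\Theta(K_i)\subseteq K_iC[[s]].
$$
It extends to a continuous automorphism of $C[[s]]$ that fixes $s$ and preserves each $K_iC[[s]]$. Thus flows form a group.

Let $G_k(C)$ be the subgroup of flows congruent to the identity modulo $s^k$. The coefficient of $s^k$, called the \emph{leading term}, is a group homomorphism $G_k(C)\to\der_A(C)$ with kernel $G_{k+1}(C)$. Denote its image by $\cT_k(C)$. Substituting $as$ for $s$ shows that
\begin{equation}\label{eq:scale}
a^k\cT_k(C)\subseteq\cT_k(C)\quad\mbox{ for all }a\in C.
\end{equation}
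In particular, $\cT_1(C)$ is a $C$-module.

Since $C$ is formally \'etale over $P$, a flow is the same as its restriction $P\to C[[s]]$. Hence $G_k(C)$ is functorial in the $P$-algebra $C$. Write $P=A[y]/(h)$, and let $f_i$ be a column of polynomials generating $K_i$. Elements of $G_k(C)$ are then given by the solutions in $C[[s]]$ of
\begin{equation}\label{eq:flow}
h(y(s))=0,\qquad f_i(y(s))=M_i(s)f_i(y)
\end{equation}
such that $y(s)\equiv y$ and the matrices $M_i(s)$ are the identity modulo $s^k$.

\begin{lemma}\label{lemma:spray}
There is an $A$-homomorphism $\Theta\colon P\to P[[s_1,\ldots,s_r]]$, congruent to the identity modulo $(s)$, whose linear terms generate $\cT_1(P)$ and for which $\Theta(K_i)P[[s]]=K_iP[[s]]$.
\end{lemma}
\begin{proof}
Choose flows whose leading terms generate the finite module $\cT_1(P)$. Write the $j$-th one in the variable $s_j$, and compose them as automorphisms of $P[[s_1,\ldots,s_r]]$.
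\end{proof}

The next proof is a form of Eisenstein's theorem on denominators of algebraic power series.

\begin{lemma}\label{lemma:localize}
Let $C'=S^{-1}C$ and $\delta\in\cT_k(C')$. Assume that either $A$ is a G-ring, or there are no ideals $K_i$ and $C'$ is smooth over $A$. Then $g^k\delta$ comes from $\cT_k(C)$ for some $g\in S$.
\end{lemma}
\begin{proof}
Let $z(s)=(y(s),M_i(s))$ be a solution of~\eqref{eq:flow} in $C'[[s]]$ giving $\delta$, and let $z^0$ be the constant solution. By~(P) in the first case and by~(E) in the second, we can change $z(s)$ by a multiple of $s^{k+1}$ so that its entries lie in the henselization of $C'[s]$ along $(s)$.

Let $\bar C$ be the image of $C$ in $C'$, and put
$$
\mathcal I=\bigcup_{g\in S}(s/g)\,\bar C[[s/g]]\subseteq C'[[s]].
$$
Then $C'+\mathcal I$ is a ring containing $C'[s]$, and $\mathcal I$ is an ideal in it. This pair is henselian. Indeed, by~\cite[Tag~09XI]{Stacks}, one has to invert the elements of $1+\mathcal I$ and to find a root in $1+\mathcal I$ of each polynomial $X^e(X-1)+a_eX^e+\ldots+a_0$ with $a_j\in\mathcal I$. Both can be done in one of the complete rings $\bar C[[s/g]]$.

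Therefore, the entries of $z(s)-z^0$ lie in $\mathcal I$. So, for some $g\in S$, the vector $z(gs)$ lifts to a vector $\tilde z(s)$ over $C[[s]]$ with $\tilde z\equiv z^0\pmod{s^k}$. Substituting $\tilde z$ in~\eqref{eq:flow} leaves errors with zero constant term and with coefficients in $\ker(C\to C')$. This kernel is killed by one element $g'\in S$. Hence $\tilde z(g's)$ is a solution, and its leading term maps to $(gg')^k\delta$.
\end{proof}

\subsection{\'Etale descent}

In this subsection $A$ is a G-ring, $\fq\subseteq P$ is a prime with infinite residue field of characteristic $\ell$, and $\Lambda=P_\fq$. All rings $C,C',\ldots$ are \'etale $\Lambda$-algebras.

The group $\cT_k(C)$ need not be a $C$-module, so we introduce a smaller ring of scalars. If $\ell=0$, put $C^{(k)}=C$. Otherwise, let $\ell^e$ be the largest power of $\ell$ dividing $k$, and put
$$
C^{(k)}=\Bigl\{\,\sum_{j=0}^e\ell^ja_j^{\ell^{e-j}}\Bigm| a_j\in C\Bigr\}.
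$$
This is the image of the last ghost component $w\colon W(C)\to C$, where $W$ denotes $\ell$-typical Witt vectors of length $e+1$. It is a subring containing all $k$-th powers, and $C^{(1)}=C$.

We use the theorem of van der Kallen and Borger: for an \'etale map $C\to C'$, the map $W(C)\to W(C')$ is \'etale, and $C\otimes_{w,W(C)}W(C')=C'$. See~\cite[Theorem~2.4]{vdK}, \cite[Theorem~B]{Bor1} and~\cite[\S15]{Bor2}.

\begin{lemma}\label{lemma:witt}
Let $C\to C'$ and $C\to C''$ be homomorphisms of \'etale $\Lambda$-algebras.
\begin{enumerate}
\item $\cT_k(C)$ is a $C^{(k)}$-submodule of $\der_A(C)$.
\item $C^{(k)}\to C'^{(k)}$ is \'etale, and $C'=C\otimes_{C^{(k)}}C'^{(k)}$. This map is faithfully flat if $C\to C'$ is.
\item $(C'\otimes_CC'')^{(k)}=C'^{(k)}\otimes_{C^{(k)}}C''^{(k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\Pi\subseteq C$ be the subring generated by the $k$-th powers. By~\eqref{eq:scale}, it is enough to show that $C^{(k)}\subseteq\Pi$. If $b\in\Pi$ is invertible in $C$, then $b^{-1}=b^{k-1}(b^{-1})^k\in\Pi$.

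Choose $k$-th powers $b_0,\ldots,b_k\in\Lambda$ with distinct residues. Their Vandermonde matrix is invertible over $\Pi$. Since $(a+b_j)^k\in\Pi$ for all $j$, we get $\binom kia^i\in\Pi$ for all $i$ and all $a\in C$. If $\ell=0$, take $i=1$. If $\ell>0$, take $i=\ell^{e-j}$. Then $\binom ki=\frac ki\binom{k-1}{i-1}$ is $\ell^j$ times an integer prime to $\ell$, by Lucas' congruence. So $\ell^ja^{\ell^{e-j}}\in\Pi$.

2. We may assume $\ell>0$. Tensoring $W(C)\twoheadrightarrow C^{(k)}\hookrightarrow C$ with the flat algebra $W(C')$ gives $C'^{(k)}=C^{(k)}\otimes_{W(C)}W(C')$. This proves the first sentence. The second follows because $\spec C\to\spec C^{(k)}$ is surjective, the extension being integral.

3. The natural map between the two \'etale $C^{(k)}$-algebras becomes an isomorphism over $C$. Hence it is an isomorphism on every fiber, and so it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:descent}
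For every \'etale $\Lambda$-algebra $C$, the module $\cT_1(C)$ is generated by $\cT_1(P)$.
\end{proposition}
\begin{proof}
For $C\to C'$, Lemma~\ref{lemma:witt} gives $\der_A(C')=\der_A(C)\otimes_{C^{(k)}}C'^{(k)}$ and an inclusion
$$
\cT_k(C)\otimes_{C^{(k)}}C'^{(k)}\subseteq\cT_k(C').
$$
Call $C\to C'$ \emph{good} if this is an equality for all $k$. Compositions of good maps are good. By Lemma~\ref{lemma:localize}, the maps $C\to C_g$ are good, and $\cT_1(P)$ generates $\cT_1(\Lambda)$. So it suffices to show that every $C\to C'$ is good. We use induction on the maximal number $d$ of geometric points in a fiber. If $d=0$, then $C'=0$.

Write the open image of $\spec C'$ as a finite union of sets $\spec C_g$. If all maps $C_g\to C'_g$ are good, then the inclusion above becomes an equality over the faithfully flat $C'^{(k)}$-algebra $\prod_g(C'_g)^{(k)}$. Hence we may assume that $C\to C'$ is faithfully flat.

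Put $C''=C'\otimes_CC'$ and $C'''=C''\otimes_CC'$. The diagonal splits off a factor, $C''=C'\times C^\circ$. The fibers of $C^\circ$ over $C'$ have at most $d-1$ points, for either projection. Since $\cT_k$ and $(-)^{(k)}$ commute with finite products, both maps $p_1,p_2\colon C'\to C''$ are good by induction.

Thus the two pullbacks of $\cT_k(C')$ to $C''$ coincide. By Lemma~\ref{lemma:witt} and faithfully flat descent, there are $C^{(k)}$-submodules $N_k\subseteq\der_A(C)$ with
$$
\cT_k(C')=N_k\otimes_{C^{(k)}}C'^{(k)},\qquad\cT_k(C'')=N_k\otimes_{C^{(k)}}C''^{(k)}.
$$
It remains to prove that $N_k\subseteq\cT_k(C)$.

Let $\delta\in N_k$, and choose $\Theta\in G_k(C')$ with leading term $\delta$. The flow $\gamma=(p_1\Theta)^{-1}(p_2\Theta)$ lies in $G_j(C'')$ for some $j>k$. Let $c\in N_j\otimes C''^{(j)}$ be its coefficient of $s^j$. Over $C'''$ we have $p_{13}\gamma=p_{12}\gamma\cdot p_{23}\gamma$, so $c$ is a cocycle in the complex
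$$
N_j\otimes C'^{(j)}\to N_j\otimes C''^{(j)}\to N_j\otimes C'''^{(j)}.
$$
This complex is exact by faithful flatness. Hence $c=p_2b-p_1b$, where $b$ is the leading term of some $\Psi\in G_j(C')$. Replacing $\Theta$ by $\Theta\Psi^{-1}$ keeps $\delta$ and replaces $\gamma$ by $(p_1\Psi)\gamma(p_2\Psi)^{-1}\in G_{j+1}(C'')$.

These corrections converge $s$-adically to a flow $\Theta\in G_k(C')$ with leading term $\delta$ and with $p_1\Theta=p_2\Theta$. The last equality gives $\Theta(C)\subseteq C[[s]]$. Since $K_iC'\cap C=K_iC$, the restriction of $\Theta$ is a flow on $C$.
\end{proof}

\section{Approximation of homomorphisms}

For a homomorphism $\Xi\colon P\to\Lambda[[s_1,\ldots,s_r]]$ and a vector $s$ of topologically nilpotent elements of a complete ring $\Lambda$, we write $\Xi_s\colon P\to\Lambda$ for the result of the substitution.

\begin{proposition}\label{prop:orbit}
Let $P$ be a finitely generated $A$-algebra, and let $\Lambda$ be a Noetherian $A$-algebra complete along an ideal $\fb$. Let
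$$
\Xi=\sigma+s_1\delta_1+\ldots+s_r\delta_r+\ldots\colon P\to\Lambda[[s_1,\ldots,s_r]]
$$
be an $A$-homomorphism such that the $\delta_j$ generate $\der_A(P,\Lambda)$ outside $V(\fb)$. Then there is a number $c$ with the following property. If $N>2c$, every $A$-homomorphism $\sigma'\equiv\sigma\pmod{\fb^N}$ equals $\Xi_s$ for some $s\in\fb^{N-c}\Lambda^r$.
\end{proposition}
\begin{proof}
Write $P=A[y_1,\ldots,y_e]/(h)$. Let $H$ be the Jacobian matrix of $h$ at $\sigma(y)$, and let $M$ be the matrix with columns $\delta_j(y)$. Then $\ker H=\der_A(P,\Lambda)$, so $\ker H/\operatorname{Im}M$ is killed by a power of $\fb$.

By the Artin--Rees lemma, there is $c$ such that, for $i\geqslant c$,
\begin{equation}\label{eq:AR}
v\in\fb^i\Lambda^e,\quad Hv\equiv0\pmod{\fb^{i+c+1}}\quad\Longrightarrow\quad v\in M(\fb^{i-c}\Lambda^r)+\fb^{i+1}\Lambda^e.
\end{equation}
Indeed, the lemma for $\operatorname{Im}H$ allows us to change $v$ by an element of $\fb^{i+1}\Lambda^e$ so that $Hv=0$. The lemma for $\ker H$ then puts $v$ in $\fb^{i-c}\operatorname{Im}M$.

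Suppose that $s\in\fb^{N-c}\Lambda^r$ and $v=\sigma'(y)-\Xi_s(y)\in\fb^i\Lambda^e$ with $i\geqslant N$. Initially $s=0$ and $i=N$. Both $\sigma'(y)$ and $\Xi_s(y)$ are zeros of $h$ congruent to $\sigma(y)$ modulo $\fb^{N-c}$. So Taylor's formula gives $Hv\equiv0\pmod{\fb^{i+N-c}}$. By~\eqref{eq:AR}, $v\equiv Mt\pmod{\fb^{i+1}}$ with $t\in\fb^{i-c}\Lambda^r$. Moreover,
$$
\Xi_{s+t}(y)\equiv\Xi_s(y)+Mt\pmod{\fb^{N-c}\fb^{i-c}},
$$
and this modulus is contained in $\fb^{i+1}$. Thus $s+t$ satisfies the assumption for $i+1$, and the sequence so obtained converges to the required vector.
\end{proof}

\section{Algebraization of families}

\subsection{Simple normal crossings}

Here $A$ is any Noetherian ring and $\hR=\hA\{x\}$. A family is \emph{rig-snc} if $B$ is rig-smooth and the following holds at each prime $\fp\subseteq B$ outside $V(\adic)$. There are elements of $\fp B_\fp$, with linearly independent differentials in $\Omega^s_{B/A}\otimes\kappa(\fp)$, such that each $I_iB_\fp$ is either the unit ideal or is generated by some of them.

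If $B$ and $B/I$ are rig-smooth, then $(B;I)$ is rig-snc, because independent generators of $J_0$ can be completed to independent generators of $J_1$.

\begin{proposition}\label{prop:relative}
Let $J,K\subseteq\hR$ be ideals such that $\hR/J$ is rig-smooth and $J+K$ is extended. Then there is an $A$-automorphism $\psi$ of $\hR$ that makes $J$ extended and preserves every ideal containing $K$.
\end{proposition}
\begin{proof}
By~(GZ), $J$ is the kernel of a surjection $\pi\colon\hR\to\widehat C$, where $C$ is finitely generated and smooth outside $V(\adic)$. Let $E$ be the quotient of $R^h$ with $\widehat E=\hR/(J+K)$. Let $\rho\colon\widehat C\to\widehat E$ be the induced surjection. Its kernel is $\pi(K)$.

We first arrange that $\rho(C)\subseteq E$. Consider flows on $C$, with no ideals $K_i$. For $a\in\adic$, formal smoothness gives $\cT_1(C_a)=\der_A(C_a)$. By Lemmas~\ref{lemma:spray} and~\ref{lemma:localize}, there is a homomorphism $\Theta\colon C\to C[[s_1,\ldots,s_r]]$ whose linear terms generate $\der_A(C)$ outside $V(\adic)$. As $\Omega_{C/A}$ is locally free there, Proposition~\ref{prop:orbit} applies to $\rho\Theta$.

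By~(E), there are homomorphisms $\rho'\colon C\to E$ arbitrarily close to $\rho$. So one of them equals $(\rho\Theta)_s$ with $s\in\adic\widehat E^r$. Lift $s$ to $\tilde s\in\adic\widehat C^r$. The map $\Theta_{\tilde s}$ is the identity modulo $\adic$, so it extends to an automorphism $\alpha$ of $\widehat C$, and $\rho\alpha|_C=\rho'$. We replace $\pi$ and $\rho$ by $\alpha^{-1}\pi$ and $\rho\alpha$.

Now $\rho$ restricts to a map $C^h\to E$, which is surjective by Lemma~\ref{lemma:surj}. Its kernel $\mathfrak k$ satisfies $\mathfrak k\widehat C=\pi(K)$. Choose $\xi_j\in C^h$ with $\rho(\xi_j)=x_j$. Then
$$
\xi_j-\pi(x_j)\in\mathfrak k\widehat C=\mathfrak k+\adic^2\pi(K).
$$
After changing $\xi_j$ by an element of $\mathfrak k$, we have $\xi_j=\pi(x_j+u_j)$ with $u_j\in\adic^2K$. Thus $\pi\tau_u$ is the completion of the homomorphism $R^h\to C^h$, $x\mapsto\xi$, which is surjective by Lemma~\ref{lemma:surj}. Hence $\ker(\pi\tau_u)=\tau_u^{-1}(J)$ is extended. Take $\psi=\tau_u^{-1}$.
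\end{proof}

\begin{theorem}\label{theorem:snc}
Let $A$ be a Noetherian ring and $\adic\subseteq A$ any ideal. Every rig-snc family is algebraizable. In particular, every surjection of rig-smooth algebras is the completion of a surjection of finitely generated $A$-algebras that are smooth outside $V(\adic)$.
\end{theorem}
\begin{proof}
Fix a presentation. For $\alpha\subseteq\{1,\ldots,m\}$, put $J_\alpha=J_0+\sum_{i\in\alpha}J_i$. Let $\fp\supseteq J_0$ be a prime outside $V(\adic)$, and put $\Lambda=\hR_\fp$. Lift the elements from the definition of rig-snc, and append independent generators of $J_0\Lambda$. We obtain independent $y_1,\ldots,y_d\in\fp\Lambda$ such that every proper ideal $J_\alpha\Lambda$ is generated by some of them. In particular, all $\hR/J_\alpha$ are rig-smooth.

We claim that, outside $V(\adic)$,
\begin{equation}\label{eq:distr}
J_\alpha+\bigcap_\beta J_\beta=\bigcap_\beta J_{\alpha\cup\beta}
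\end{equation}
for any collection of subsets $\beta$. Reorder the $x_l$ so that $\det(\partial_ly_j)_{l,j\leqslant d}$ is a unit of $\Lambda$, and set $z_l=0$ for $l>d$ in the Taylor homomorphism. The series $s_j=\tau(y_j)-y_j$ are coordinates on $\Lambda[[z_1,\ldots,z_d]]$. Reducing the coefficients modulo $(y)$ gives
$$
\theta\colon\Lambda\to(\Lambda/(y))[[s_1,\ldots,s_d]],\qquad y_j\mapsto s_j.
$$
The associated graded map is a left inverse of the surjection $(\Lambda/(y))[s]\to\operatorname{gr}_{(y)}\Lambda$. So $\theta$ identifies the target with the $(y)$-adic completion of $\Lambda$, and it is faithfully flat. For ideals generated by variables in a power series ring, \eqref{eq:distr} is checked monomial by monomial. This proves the claim.

List the subsets in order of decreasing cardinality. Suppose that $J_\beta$ is extended for all $\beta$ preceding $\alpha$, and let $K$ be the intersection of these ideals. Each $\alpha\cup\beta$ strictly contains $\alpha$, so it also precedes $\alpha$. By~\eqref{eq:distr} and Lemma~\ref{lemma:extended}, $J_\alpha+K$ is extended.

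Proposition~\ref{prop:relative} now gives an automorphism that makes $J_\alpha$ extended and preserves the preceding $J_\beta$. Rig-smoothness and~\eqref{eq:distr} are invariant under automorphisms, so we may continue. In the end all $J_\alpha$ are extended.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{theorem:embedded}
Let $A$ be a G-ring, $\fc\subseteq R=A[x]$ any ideal, and $J_0,\ldots,J_m$ ideals of the $\fc$-adic completion $\hR$. The following are equivalent.
\begin{enumerate}
\item The ideals $J_i$ are algebraic at every prime outside $V(\fc)$.
\item For every $N\geqslant2$, there is $u\in\fc^N\hR^n$ such that all $\tau_u(J_i)$ are extended.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 2. The ideals $\tau_u(J_i)$ come from an \'etale $R$-algebra $Y$ mapping to $R^h$. The composition of $Y\to\hR$ with $\tau_u^{-1}$ is a chart, because its Jacobian matrix is the identity modulo $\fc$.

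Assume 1. Finitely many charts $\phi\colon Y\to V$ cover the complement of $V(\fc)$. They involve only finitely presented data over $\hR$. So, by~(P), there are a smooth $R$-algebra $P$, an $R$-homomorphism $\sigma\colon P\to\hR$, and ideals $K_i\subseteq P$ with $\sigma(K_i)\hR=J_i$, such that every chart descends to $P$. That is, $V=Q\otimes_P\hR$ with $Q$ \'etale over $P$, the map $\phi$ factors through $Q$, and $K_iQ=L_iQ$.

Take $\Theta\colon P\to P[[s]]$ as in Lemma~\ref{lemma:spray}. Apply $\tau\sigma$ to its coefficients to get
$$
\Xi\colon P\to\hR[[s,z]].
$$
The constant term of $\Xi$ is $\sigma$. Its linear terms generate the submodule $E\subseteq\der_A(P,\hR)$ spanned by the $\partial_l\circ\sigma$ and by $\sigma\circ\cT_1(P)$. We claim that $E_\fp=\der_A(P,\hR)_\fp$ for every $\fp$ outside $V(\fc)$.

Put $\fq=\sigma^{-1}(\fp)$. The field $\kappa(\fq)$ is infinite. Otherwise, for $a\in\fc\setminus\fp$, some element $a^j-1$ with $j>0$ would lie in $\fp$, although it is a unit of $\hR$.

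Choose a chart covering $\fp$, and let $\cO$ be the local ring of $V$ at a prime over $\fp$. Since $\cO$ is faithfully flat over $\hR_\fp$, it suffices to show that $E$ generates $\der_A(P,\cO)=\der_A(Q,\cO)$. Consider the exact sequence
$$
0\to\der_Y(Q,\cO)\to\der_A(Q,\cO)\to\der_A(Y,\cO).
$$
The elements $\partial_l\circ\sigma$ map to the generators $\partial_l\circ\phi$ of the last term. So it remains to show that $\der_Y(Q,\cO)\subseteq E\cO$.

The last arrow is surjective, and $Y$ and $Q$ are smooth over $A$. By the Jacobian criterion, $Q_g$ is smooth over $Y$ for some $g\in Q$ invertible in $\cO$. Put $C=Q_g\otimes_PP_\fq$. Then $\der_Y(C)$ generates $\der_Y(Q,\cO)$. By formal smoothness, every element of $\der_Y(C)$ is the linear term of a $Y$-algebra homomorphism $C\to C[[s]]$ lifting the identity. Such a homomorphism is a flow, because $K_iC=L_iC$. Proposition~\ref{prop:descent} now gives
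$$
\der_Y(C)\subseteq\cT_1(C)=C\cdot\cT_1(P),
$$
and the claim follows.

Thus Proposition~\ref{prop:orbit} applies to $\Xi$. By~(E), there are homomorphisms $\sigma'\colon P\to R^h$ arbitrarily close to $\sigma$. So one of them equals $\Xi_{s,u}$, where the entries of $s$ and $u$ lie in $\fc^N\hR$. In other words, $\sigma'$ is the composition of $\Theta$ with a homomorphism $P[[s]]\to\hR$ extending $\tau_u\sigma$. Since $\Theta(K_i)P[[s]]=K_iP[[s]]$, we obtain
$$
\sigma'(K_i)\hR=\tau_u\sigma(K_i)\hR=\tau_u(J_i).
$$
The left-hand side is extended.
\end{proof}

\begin{remark}
If $A$ is a field and $\fc=(x)$, the theorem says that a formal germ is algebraic as soon as it is locally algebraic on the punctured spectrum. The case of an isolated singularity goes back to Artin~\cite[Theorem~3.8]{Art} and Elkik~\cite{Elk}.
\end{remark}

\begin{theorem}\label{theorem:main}
Let $A$ be a G-ring and $\adic\subseteq A$ any ideal. A family $(B;I_1,\ldots,I_m)$ is algebraizable if and only if it is algebraic at every prime of $B$ outside $V(\adic)$.
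\end{theorem}
\begin{proof}
If $D$ is an algebraization, a surjection $A[x]\to D$ gives a presentation for which $A[x]\to\hA\{x\}$ is a chart. The converse follows from Lemma~\ref{lemma:presentation} and Theorem~\ref{theorem:embedded} with $\fc=\adic R$.
\end{proof}

\subsection{Divisors and singularities}

\begin{corollary}\label{cor:monomial}
Let $A$ be a G-ring and $B$ rig-smooth. Suppose that, \'etale locally on $\spec B\setminus V(\adic)$, all $I_i$ are generated by monomials in functions $y_1,\ldots,y_d$ whose differentials are linearly independent in the fibers of $\Omega^s_{B/A}$. Then $(B;I_1,\ldots,I_m)$ is algebraizable.
\end{corollary}
\begin{proof}
Lift the \'etale $B$-algebra in question to an \'etale $\hR$-algebra~\cite[Tag~04D1]{Stacks}, and lift the $y_j$ to it. Locally, append independent generators of $J_0$. This gives a chart in which $Y$ is a polynomial ring.
\end{proof}

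\begin{corollary}\label{cor:isolated}
Let $A$ be an $\adic$-adically complete G-ring, and let $\fb\subseteq B$ be an ideal such that $B/\fb$ is finite over $A$. A family that is algebraic outside $V(\adic\fb)$ is algebraizable. In particular, over a complete discrete valuation ring, $B$ is algebraizable if its generic fiber has only finitely many non-smooth points.
\end{corollary}
\begin{proof}
Choose a presentation by Lemma~\ref{lemma:presentation}. Choose nonconstant monic polynomials $h_j\in A[x_j]$ that map into $\fb$, and put $\fc=\adic\cdot(h_1,\ldots,h_n)$. The ring $R$ is finite free over the polynomial ring $A[h]$, and
$$
A[h]/\fc^N=\bigoplus_{|\nu|<N}Ah^\nu\oplus\bigoplus_{|\nu|\geqslant N}(A/\adic^N)h^\nu.
$$
Since $A$ is complete, the limit is $A\{h\}$. So the $\fc$-adic completion of $R$ is $A\{x\}$; a similar comparison is used in~\cite[\S2.1]{GZ}.

The $J_i$ are algebraic outside $V(\fc)$, so Theorem~\ref{theorem:embedded} applies. It remains to note that the henselization of $R$ along $\fc$ maps to its henselization along $\adic$. For the last assertion, let $\fb$ be the intersection of the non-smooth points of the generic fiber. Then $B/\fb$ is finite over $A$, because it is separated and embeds in a finite-dimensional algebra over $\Frac A$, where its elements are bounded.
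\end{proof}

\begin{corollary}\label{cor:affinoid}
Let $(A,\adic)$ be a complete discrete valuation ring with fraction field $F$. A family is algebraizable if and only if the following holds for every maximal ideal $\fp$ of $B\otimes_AF$. The completed local ring $\widehat B_\fp$, with the ideals $I_i\widehat B_\fp$, is $F$-isomorphic to the completed local ring at a closed point of a finite type $F$-scheme, with the ideals of closed subschemes.
\end{corollary}
\begin{proof}
Necessity holds because $D\otimes_AF$ and $\widehat D\otimes_AF$ have the same completion at $\fp$. For sufficiency, it is enough to find a chart at each such $\fp$, since local algebraicity is an open condition.

The completion $\cO$ of $\hR$ at $\fp$ is the completion of $F[x]$ at a maximal ideal. By assumption, there are a completion $\cO'$ of some $F[y]$ at a maximal ideal, a surjection $\cO'\to\widehat B_\fp$, and ideals $L_i\subseteq A[y]$ that generate its kernel and the preimages of the $I_i$. Lift the images of $y$ and $x$ in $\widehat B_\fp$ to $\tilde y$ in $\cO$ and $\tilde x$ in $\cO'$. The completion of $F[x,y]$ at the kernel of $F[x,y]\to\kappa(\fp)$ is
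$$
\cO[[x']]=\cO'[[y']],\quad\mbox{ where }\quad x'=y-\tilde y,\quad y'=x-\tilde x.
$$
In this ring $(J_i,x')=(L_i,y')$, because both ideals are preimages of the same ideal of $\widehat B_\fp$. Both $(dx,dx')$ and $(dy,dy')$ are bases of its module of continuous differentials over $F$. Hence Lemma~\ref{lemma:formal_chart} applies to $A[y,y']\to\cO[[x']]$ and to the presentation $\hA\{x,x'\}\to B$, $x'\mapsto0$.
\end{proof}

\section{Counterexamples}

\subsection{Transcendental moduli}

The following variant of Whitney's example~\cite{Whi} shows that smoothness of all intersections is not enough in Theorem~\ref{theorem:snc}. It also shows that Corollary~\ref{cor:isolated} fails when the exceptional set is a curve in the generic fiber.

\begin{example}
Let $A=\mathbb C[[t]]$, $\adic=(t)$, and $B=A\{x,y,z\}$. Let $I_1,\ldots,I_5$ be generated by
$$
x,\quad y,\quad x-y,\quad x-(2+tz)y,\quad x-3e^{tz}y.
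$$
Any two of them generate $(x,y)$. Suppose that $D$ is an algebraization, with ideals $K_i$. Put $\fn=(K_1+K_2)D^h$ and $C=D^h/\fn\subseteq A\{z\}$.

By Lemma~\ref{lemma:surj}, $C$ is a quotient of the henselization of a polynomial ring in one variable over $A$. So $\Frac C$ has transcendence degree at most one over $\mathbb C((t))$. The $K_i$ define five lines in the plane $\fn/\fn^2\otimes_C\Frac C$, and their cross-ratios lie in $\Frac C$. Thus $\Frac C$ contains the algebraically independent elements $z$ and $e^{tz}$, a contradiction.
\end{example}

\subsection{A base that is not a G-ring}

Let $S=\mathbb F_2[[u,v]]$ and $T=S[\epsilon]/(\epsilon^2)$, with maximal ideal $\fm$. Put $\mathcal K=\Frac S$ and $Q=\mathcal K[\epsilon]$. We write elements of $Q$ as $t=t'+\epsilon t''$ with $t',t''\in\mathcal K$. In this subsection, $\fp$ denotes a height one prime of $T$. We have $T=\bigcap_\fp T_\fp$ in $Q$.

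Call a subfield $F=\mathbb F_2(u,v,w_1,\ldots,w_n)\subseteq Q$, with $w_i\in T$, \emph{admissible} if
\begin{itemize}
\item[(a)] the $2n$ elements $w_i',w_i''$ are algebraically independent over $\mathbb F_2(u,v)$;
\item[(b)] $F\cap T_\fp$ is a valuation ring of $F$ for every $\fp$.
\end{itemize}
The field $\mathbb F_2(u,v)$ is admissible, since $\fp\cap\mathbb F_2[u,v]$ has height at most one.

\begin{lemma}\label{lemma:adjoin}
Let $F$ be admissible. Let $X$ be either $\epsilon+\fm^2$, or a nonempty set
$$
\{w\in T\mid c-a_1w\in(a_2,\ldots,a_r)T\},
$$
where $r\geqslant2$, $c,a_i\in F\cap T$, and $a_i\neq0$. Then $F(w)$ is admissible for some $w\in X$.
\end{lemma}
\begin{proof}
The set $X$ is a coset of an ideal $\fb$ that contains an element $b$ with $b'\neq0$. Let $\Sigma$ be the countable set of those $\fp$ for which $F\nsubseteq T_\fp$.

For $\fp\in\Sigma$, put $V_\fp=F\cap T_\fp$ and define $y_\fp\colon X\to T_\fp$ as follows. In the first case, put $y_\fp=w$. In the second case, choose $j\geqslant2$ with $(a_2,\ldots,a_r)V_\fp=a_jV_\fp$. If $a_1\in a_jV_\fp$, then $\fb T_\fp=T_\fp$, and we put $y_\fp=w$. Otherwise $\fb T_\fp=(a_j/a_1)T_\fp$, and we put $y_\fp=(c-a_1w)/a_j$.

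In every case, the residue of $y_\fp$ is an affine map $X\to\kappa(\fp)$ whose $T$-linear part is nonzero. So its fibers are cosets of an ideal of infinite index in the compact group $\fb$. They are therefore closed and nowhere dense. The same holds for the map $w\mapsto w'$.

Put $F^\sharp=\mathbb F_2(u,v,w_i',w_i'')$. By Baire's theorem, there is $w\in X$ such that $w'$ is transcendental over $F^\sharp$ and, for each $\fp\in\Sigma$, the residue of $y_\fp$ is transcendental over the residue field of $V_\fp$. Adding $\epsilon bt$ to $w$, with $t\in S$, changes neither $w'$ nor these residues. Since $S$ is uncountable, we can thereby make $w''$ transcendental over $F^\sharp(w')$. This gives~(a).

For $\fp\in\Sigma$, the ring $T_\fp$ contains the Gauss extension of $V_\fp$ to $F(y_\fp)=F(w)$. For $\fp\notin\Sigma$, it contains a localization of $F[w]$ at a prime. Both are valuation rings of $F(w)$, and so is any larger subring of $F(w)$. This gives~(b).
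\end{proof}

\begin{lemma}\label{lemma:bad_ring}
There is a normal Noetherian local domain $A\subseteq T$ with completion $T$ such that the field $L=\Frac A^h\subseteq Q$ satisfies $L\cap\mathcal K^2=L^2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:adjoin} countably many times. Start with $\epsilon+\fm^2$, and arrange that every tuple $(c,a_1,\ldots,a_r)$ occurring at some stage is eventually treated. Let $F$ be the union of the resulting fields, and put $A=F\cap T$. This is a local domain with fraction field $F$. It is normal by~(b), and it maps onto $T/\fm^2$.

We have $(a_1,\ldots,a_r)T\cap A=(a_1,\ldots,a_r)A$ for all $a_i\in A$. For $r=1$ this follows from $A=F\cap T$, and the construction reduces $r$ to $r-1$. A local subring of a complete local ring $T$ that maps onto $T/\fm^2$, and whose finitely generated ideals are contracted from $T$, is Noetherian with completion $T$~\cite[Proposition~1]{Hei}.

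The ring $A^h\subseteq T$ is a normal domain, and $L$ is separable algebraic over $F$. So $du,dv,dw_1,dw_2,\ldots$ form a basis of $\Omega_{L/\mathbb F_2}$. The map $t\mapsto t'$ embeds $L$ in $\mathcal K$, and $t\mapsto t''$ is a derivation along this embedding. Let $f\in L\cap\mathcal K^2$, and write $df=f_u\,du+f_v\,dv+\sum f_i\,dw_i$. Then
$$
0=f''=\sum f_i'w_i''.
$$
The $f_i'$ are algebraic over $\mathbb F_2(u,v,w_1',w_2',\ldots)$, so~(a) forces $f_i=0$. Now $f_u'=\partial f'/\partial u=0$ and $f_v'=\partial f'/\partial v=0$, because $f'$ is a square. Hence $df=0$, that is, $f\in L^2$.
\end{proof}

\begin{theorem}\label{theorem:counter}
There are a two-dimensional normal Noetherian local domain $(A,\adic)$ of characteristic two, a rig-smooth algebra $B$, and an ideal $I\subseteq B$ with the following properties. Zariski locally outside $V(\adic)$, the ideal $I$ is generated by the square of a function with nowhere vanishing differential. Neither $B/I$ nor $(B;I)$ is algebraizable, although both are algebraic at every prime outside $V(\adic)$.
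\end{theorem}
\begin{proof}
Take $A$ from Lemma~\ref{lemma:bad_ring}, and put
$$
\eta=vy_1+uy_2+\epsilon,\qquad B=T\{y_1,y_2\}/(\eta),\qquad I=(y_1^2,y_2^2).
$$
Outside $V(\adic)$, one of $u,v$ is invertible. Where $v$ is invertible, $\eta$ and $y_2$ are independent, and $I=(y_2^2)$ because $v^2y_1^2=u^2y_2^2$ in $B$. The other case is symmetric. This proves the local assertions.

Suppose that $B/I=\widehat D$ with $D$ finitely generated over $A$. The special fiber of $D$ is finite. So $D\otimes_AA^h$ has a direct factor $D_1$, finite over $A^h$, with $D_1\otimes_{A^h}T=B/I$~\cite[Tag~04GJ]{Stacks}. Put $D_L=D_1\otimes_{A^h}L$. Then
$$
D_L\otimes_LQ=Q[y_2]/(y_2^2),
$$
so $D_L=L\oplus Ly$ for some $y$. Every square in $Q[y_2]/(y_2^2)$ lies in $\mathcal K^2\subseteq Q$, and $D_L\cap Q=L$. Hence $y^2\in L\cap\mathcal K^2=L^2$.

Therefore, there is an $L$-algebra homomorphism $D_L\to L$. It maps $D_1$ into $A^h$, because $A^h$ is normal. Tensoring with $T$ gives a $T$-algebra homomorphism $B/I\to T$. The relation $\eta=0$ then yields $\epsilon\in(u,v)T$, which is false.
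\end{proof}

\end{document}
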